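\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\adh}{\operatorname{adh}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Finite and infinite products of compact filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mynard's product theorem for compactly meshable filters is extended from three classes of filters tied by composability conditions to any finite number of unrelated classes and, under a refinement hypothesis, to infinitely many factors. Two examples in ZFC show that neither productively countably compact spaces nor productively Fr\'echet spaces are stable under countable products.
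\end{abstract}

\maketitle

\section{Introduction}

We follow the vocabulary of F. Mynard \cite{myn}. We write $\cF\#\cG$, and say that the filters $\cF$ and $\cG$ \emph{mesh}, if their supremum $\cF\vee\cG$ is nondegenerate. In a convergence space, $\adh\cD$ is the set of limits of the ultrafilters finer than $\cD$. If $\bD$ is a class of filters, a filter $\cF$ is \emph{$\bD$-compact at} a set $A$ if $\adh\cD$ meets $A$ for each $\bD$-filter $\cD\#\cF$. The classes of all, of principal and of countably based filters are $\bF$, $\bF_1$ and $\bF_\omega$, and \emph{compact} means $\bF$-compact.

The main theorem of \cite{myn}, recalled below as Theorem \ref{th:mynard}, describes the filters whose product with each $\bD$-compact $\bJ$-filter of an $\bM$-based space is $(\bD\cap\bM)$-compact. It grew out of work of Jordan, Labuda and Mynard \cite{JLM}, and it assumes that $\bD$ and $\bM$ are composable and that $\bJ$ is $\bD$-composable. It gives sufficient conditions for membership in Frol\'{\i}k's class of productively countably compact spaces \cite{frolik60}, and it yields the characterization of productively Fr\'echet spaces of \cite{JM}. Infinite products of filters were studied by Davis and Labuda \cite{DL}. Later, Mynard and Trott \cite{MT} carried the other product theorem of \cite{myn} over to convergence approach spaces, and Lipparini \cite{lip} described generalized Frol\'{\i}k classes by filter convergence.

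Our first aim is to strengthen Mynard's theorem. Theorem \ref{th:main} allows any finite number of classes, requires no relation between them, and provides Hausdorff test spaces. Theorem \ref{th:dual} gives an exact criterion when $\bD\cap\bM$ is replaced by an arbitrary class. Theorem \ref{th:infinite} treats infinitely many factors, under an additional hypothesis. The proofs are short once filters are regarded as sets of ultrafilters.

Our second aim, which takes more work, is to show that countable products do need an additional hypothesis, for both classes of spaces mentioned above. We construct in ZFC a Tychonoff space whose product with every countably compact space is countably compact, but whose countable power is not countably compact (Theorem \ref{th:global}). We also construct in ZFC a countable productively Fr\'echet space whose countable power is not productively Fr\'echet (Theorem \ref{th:local}). To our knowledge, both examples are new.

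\section{Characterization of $\Phi$-compact filters in terms of products}

In this section we show that each of a large family of compactness notions has a dual notion, and that the two determine each other through products.

A class $\bJ$ is \emph{$\bD$-composable} if, for $\cJ\in\bJ(X)$ and $\cD\in\bD(X\times Y)$, the images of the sets $J\in\cJ$ under the relations $D\in\cD$ generate a $\bJ$-filter on $Y$. A class $\bD$ is \emph{composable} if it is $\bD$-composable. \emph{All our classes contain the principal and the degenerate filters and are $\bF_1$-composable.} In particular, they are stable under images and preimages by maps. We call $\bJ$ \emph{$\bD$-steady} if the supremum of a $\bJ$-filter and a $\bD$-filter is a $\bJ$-filter (compare \cite{JM2}). Placing the $\bD$-filter on the diagonal shows that a $\bD$-composable class is $\bD$-steady. Thus every class is $\bF_1$-steady.

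Let $\beta X$ be the set of ultrafilters on the set $X$, and let $\beta\cF$ consist of those finer than $\cF$. For $f:Z\to X$ and $S\subset\beta X$, put $f^-S=\{u\in\beta Z:f(u)\in S\}$. If $A$ is a subset of a convergence space $X$, put
\[
S_A=\{u\in\beta X:\lim u\cap A\neq\varnothing\}.
\]
With $p$ and $q$ the projections of $X\times Y$, we have
\begin{equation}\label{eq:prod}
\beta(\cF\times\cG)=p^-\beta\cF\cap q^-\beta\cG,\qquad S_{A\times B}=p^-S_A\cap q^-S_B.
\end{equation}

A \emph{natural operator} $\Phi$ assigns to each set $X$ a monotone map $\Phi:2^{\beta X}\to2^{\beta X}$, in such a way that $\Phi(f^-S)=f^-\Phi(S)$ for all $f$ and $S$. Its \emph{dual} is $\Phi^*(S)=\beta X\setminus\Phi(\beta X\setminus S)$. Duals and composites of natural operators are natural, and $(\Phi\Psi)^*=\Phi^*\Psi^*$. We call $\cF$ \emph{$\Phi$-compact at} $A$ if
\[
\beta\cF\subset\Phi(S_A).
\]
The basic examples (\footnote{They are counterparts of Dolecki's functors $\mathrm{Base}_{\bD}$ and $\mathrm{Adh}_{\bD}$ \cite{dol}. Reading Fr\'echet-type properties in the space of ultrafilters is an old device; see Malyhin \cite{mal}.}) are
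\[
\inte_{\bD}S=\bigcup\{\beta\cD:\cD\in\bD,\ \beta\cD\subset S\},\qquad \cl_{\bD}=(\inte_{\bD})^*.
\]
They are idempotent, and they are natural because $\beta(f\cD)=f(\beta\cD)$ and $\beta(f^-\cD)=f^-\beta\cD$. For $\bD=\bF$, both are the identity. Notice that $u\in\cl_{\bD}S$ exactly when $\beta\cD$ meets $S$ for each $\bD$-filter $\cD\leq u$. Hence $\cl_{\bD}$-compactness is $\bD$-compactness.

\begin{theorem}\label{th:dual}
Let $\Phi$ be a natural operator, let $\bE$ be a class of filters, let $\cF$ be a filter on a convergence space $X$, and let $A\subset X$. The following are equivalent:
\begin{enumerate}
\item for every map $f:Z\to X$ and every $\bE$-filter $\cE$ on $Z$,
\[
\beta\cE\cap f^-\beta\cF\subset\Phi(\beta\cE\cap f^-S_A);
\]
\item $\cF\times\cG$ is $\bE$-compact at $A\times B$ whenever $\cG$ is $\Phi^*$-compact at a subset $B$ of a convergence space $Y$;
\item the same holds whenever $Y$ is a compact Hausdorff topological space and $\cG$ is an ultrafilter.
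\end{enumerate}
For $\bE=\bF_1$, these conditions mean that $\cF$ is $\Phi$-compact at $A$.
\end{theorem}

\begin{proof}
$(1\Longrightarrow2)$. Let $\cE$ be an $\bE$-filter meshing with $\cF\times\cG$, and let $u$ be an ultrafilter finer than both. Put $S=\beta\cE\cap p^-S_A$. Then $u\in\Phi(S)$ by (1), and $u\in\Phi^*(q^-S_B)$ by naturality. As $\Phi$ is monotone, $S$ is not contained in the complement of $q^-S_B$. By \eqref{eq:prod}, $\beta\cE$ meets $S_{A\times B}$.

$(2\Longrightarrow3)$ is trivial.

$(3\Longrightarrow1)$. Suppose that $u\in\beta\cE\cap f^-\beta\cF$ witnesses the failure of (1), and put $T=\beta Z\setminus(\beta\cE\cap f^-S_A)$, so that $u\in\Phi^*(T)$. Consider any map $e$ from $Z$ to a convergence space $Y$, and any $B\subset Y$, such that
\begin{equation}\label{eq:test}
e^-S_B\subset T\quad\text{and}\quad u\in\Phi^*(e^-S_B).
\end{equation}
By naturality, $e(u)$ is $\Phi^*$-compact at $B$. Let $h=(f,e):Z\to X\times Y$. The $\bE$-filter $h(\cE)$ meshes with $\cF\times e(u)$, since $h(u)$ is finer than both. Each ultrafilter finer than $h(\cE)$ is $h(v)$ for some $v\in\beta\cE$. If it had a limit in $A\times B$, then $v$ would belong to $\beta\cE\cap f^-S_A$ and to $T$. So $\cF\times e(u)$ is not $\bE$-compact at $A\times B$.

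Now take $Y=\beta Z$ with its Stone topology, $e$ the canonical embedding, and $B=T$. The only limit of $e(v)$ is $v$, so $e^-S_B=T$ and \eqref{eq:test} holds.

Finally, let $\bE=\bF_1$. If $f$ is the identity and $\cE=\{X\}$, then (1) says that $\cF$ is $\Phi$-compact at $A$. Conversely, assume the latter, let $\cE$ be the principal filter of $H\subset Z$, and let $i:H\to Z$ be the inclusion. Then
\[
i^-\Phi(\beta\cE\cap f^-S_A)=\Phi((fi)^-S_A)=(fi)^-\Phi(S_A)\supset i^-f^-\beta\cF,
\]
which is the inclusion in (1).
\end{proof}

\section{Products of $\Phi$-compact filters}

We now turn to composites of the operators $\cl_{\bD}$ and $\inte_{\bD}$, for which more can be said about the product filter and about the test spaces.

\subsection{Compactly meshable filters}

The following notions are taken from \cite{myn}. A filter $\cF$ is \emph{$\bM$-compactly $(\bJ/\bD)$-meshable at} $A$ if each $\bJ$-filter meshing with $\cF$ meshes with a $\bD$-filter that is $\bM$-compact at $A$. The prefix $\bM$ is dropped if $\bM=\bF$. In our notation, this reads
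\[
\beta\cF\subset\cl_{\bJ}\inte_{\bD}\cl_{\bM}S_A.
\]
A filter $\cG$ is a \emph{$(\bK/\bJ)_{\#\geq}$-filter} if each $\bK$-filter meshing with $\cG$ meshes with a $\bJ$-filter finer than $\cG$. A space is \emph{$(\bJ/\bD)$-accessible} if each adherent point of a $\bJ$-filter $\cJ$ is a limit of a $\bD$-filter meshing with $\cJ$. It is \emph{$\bM$-based} if each filter converging to a point is finer than an $\bM$-filter converging to that point.

\begin{theorem}\label{th:mynard}
\textup{(Mynard \cite[Theorem 26]{myn})} Suppose that $\bD$ and $\bM$ are composable, that $\bJ$ and $\bK$ are $\bD$-composable, and that $\cF\in\bK(X)$ and $A\subset X$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cF$ is $\bM$-compactly $(\bJ/\bD)$-meshable at $A$;
\item[(b)] $\cF\times\cG$ is $\bM$-compactly $(\bD/\bD\times\bM)$-meshable at $A\times B$ whenever $\cG$ is a $(\bK/\bJ)_{\#\geq}$-filter that is compactly $(\bD/\bM)$-meshable at $B$;
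\item[(c)] $\cF\times\cG$ is $(\bD\cap\bM)$-compact at $A\times B$ whenever $\cG\in\bJ$ is $\bD$-compact at $B$ in a $(\bD/\bM)$-accessible space;
\item[(d)] $\cF\times\cG$ is $\bF_1$-compact at $A\times\{y\}$ whenever $\cG\in\bJ$ is $\bD$-compact at $\{y\}$ in an $\bM$-based convergence space;
\item[(e)] $\cF\times\cG$ is $\bF_1$-compact at $A\times B$ whenever $\cG\in\bJ$ is $\bD$-compact at $B$ in an $\bM$-based topological space, Hausdorff or not.
\end{enumerate}
\end{theorem}

\subsection{Main Product Theorem}

A \emph{word} in the classes $\bD_1,\dots,\bD_n$ is an operator $\Phi=O_1\cdots O_n$, where $O_i$ is $\cl_{\bD_i}$ or $\inte_{\bD_i}$, the two kinds alternate, and $O_n=\cl_{\bD_n}$. Every finite composite of basic operators takes this form after inserting the class $\bF$ where needed. For $i<n$, let $\bP_i$ be the family $\bD_i\times\bD_{i+1}$ of product filters on $X\times Y$ if $O_i=\inte_{\bD_i}$, and the family $\bD_{i+1}\times\bD_i$ otherwise. We define $\inte_{\bP_i}$ by the same formula as for a class.

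\begin{lemma}\label{lem:steady}
If $\bD$ is $\bE$-steady, then $\cl_{\bD}S\cap\inte_{\bD}T\subset\cl_{\bE}(S\cap\inte_{\bD}T)$.
\end{lemma}

\begin{proof}
Let $u$ belong to the left side, and choose a $\bD$-filter $\cD\leq u$ with $\beta\cD\subset T$. If $\cE\leq u$ is an $\bE$-filter, then $\cD\vee\cE\leq u$ is a $\bD$-filter. Hence $\beta\cE$ meets $S\cap\beta\cD$, which is contained in $S\cap\inte_{\bD}T$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Phi=O_1\cdots O_n$ be a word in arbitrary classes $\bD_1,\dots,\bD_n$, and write $\bM=\bD_n$. For each $i$, let $\bE_i$ be any class such that $\bD_i$ is $\bE_i$-steady, for instance $\bF_1$. Let $\cF$ be a filter on a convergence space $X$, and let $A\subset X$. Let $(Y,B,\cG)$ range over the triples in which $\cG$ is $\Phi^*$-compact at the subset $B$ of the convergence space $Y$. The following are equivalent:
\begin{enumerate}
\item $\cF$ is $\Phi$-compact at $A$;
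\item for every triple,
\[
\beta(\cF\times\cG)\subset\cl_{\bE_1}\inte_{\bP_1}\cl_{\bE_2}\cdots\inte_{\bP_{n-1}}\cl_{\bE_n}S_{A\times B};
\]
\item for every triple, $\cF\times\cG$ is $(\bE_1\cap\dots\cap\bE_n)$-compact at $A\times B$;
\item $\cF\times\cG$ is $\bF_1$-compact at $A\times B$ whenever $Y$ is a compact Hausdorff topological space;
\item $\cF\times\cG$ is $\bF_1$-compact at $A\times B$ whenever $Y$ is an $\bM$-based topological space;
\item $\cF\times\cG$ is $\bF_1$-compact at $A\times B$ whenever $Y$ is $\bM$-based and $B$ is a singleton.
\end{enumerate}
If $O_1=\cl_{\bD_1}$, it is enough to consider $\bD_1$-filters $\cG$. If $n\geq2$ and $\bM$ is $\bD_{n-1}$-steady, it is moreover enough to consider Hausdorff spaces in \textup{(5)}.
\end{theorem}

\begin{proof}
$(1\Longrightarrow2)$. Put $S_{n+1}=S_A$ and $T_{n+1}=S_B$, and define
\[
S_i=O_iS_{i+1},\qquad T_i=O_i^*T_{i+1},\qquad R_i=p^-S_i\cap q^-T_i.
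\]
By \eqref{eq:prod}, $\beta(\cF\times\cG)\subset R_1$ and $R_{n+1}=S_{A\times B}$. Suppose that $O_i=\cl_{\bD_i}$. Naturality and Lemma \ref{lem:steady} give
\[
R_i\subset\cl_{\bE_i}W,\quad\text{where }W=p^-S_{i+1}\cap q^-T_i\subset R_{i+1}.
\]
In particular $R_n\subset\cl_{\bE_n}R_{n+1}$. If $i<n$, then $S_{i+1}$ is a union of sets $\beta\cC$ with $\cC\in\bD_{i+1}$, and $T_i$ is a union of sets $\beta\cD$ with $\cD\in\bD_i$. So $W$ is the union of the corresponding sets $\beta(\cC\times\cD)$, and $R_i\subset\cl_{\bE_i}\inte_{\bP_i}R_{i+1}$. If $O_i=\inte_{\bD_i}$, the same inclusion follows by exchanging the two factors. Together, these inclusions give (2).

$(2\Longrightarrow3)$. Let $\bE=\bigcap_i\bE_i$. We have $\inte_{\bP_i}S\subset S$ and $\cl_{\bE_i}S\subset\cl_{\bE}S$ for every $S$, and $\cl_{\bE}$ is idempotent.

Condition (3) implies (4), (5) and (6) because $\bF_1\subset\bE$.

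For the converses, suppose that $u\in\beta\cF\setminus\Phi(S_A)$, and put $T=\beta X\setminus S_A$. We use the proof of Theorem \ref{th:dual} with $f$ the identity and $\cE=\{X\}$. It suffices to find $e:X\to Y$ and $B$ of the required kind that satisfy \eqref{eq:test}.

$(4\Longrightarrow1)$. Take $Y=\beta X$ and $B=T$ as before.

$(5\Longrightarrow1)$. Let $B$ be the set of nondegenerate $\bM$-filters $\cM$ on $X$ with $\beta\cM\subset T$. Let $Y$ be the disjoint union of $X$ and $B$, where the points of $X$ are isolated and the sets $M\cup\{\cM\}$, $M\in\cM$, form a neighborhood base at $\cM$. This space is $\bM$-based, by $\bF_1$-composability. The inclusion $e$ satisfies $e^-S_B=\inte_{\bM}T$. Since $\Phi^*$ ends with the idempotent operator $\inte_{\bM}$, \eqref{eq:test} holds.

$(6\Longrightarrow1)$. Let $Y=X\cup\{\infty\}$ and $B=\{\infty\}$. The points of $X$ are isolated, and a filter converges to $\infty$ if it is finer than $e(\cM)\wedge\{\infty\}^\uparrow$ for some $\bM$-filter $\cM$ with $\beta\cM\subset T$ (\footnote{In \cite{myn}, the infimum of two filters converging to a point is required to converge to it. We do not impose this axiom, but $Y$ satisfies it if $\bM$ is composable. Indeed, for nondegenerate $\bM$-filters, $\cM_1\wedge\cM_2$ is the image of the $\bM$-filter $\cM_1\times\cM_2$ under the relation $(x,y)\mapsto\{x,y\}$.}). Again $e^-S_B=\inte_{\bM}T$.

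If $O_1=\cl_{\bD_1}$, then $\Phi^*$ begins with $\inte_{\bD_1}$. Whenever \eqref{eq:test} holds, there is then a $\bD_1$-filter $\cG\leq e(u)$ that is $\Phi^*$-compact at $B$. The filter $\cF\times\cG$ is coarser than $\cF\times e(u)$, so it is not $\bF_1$-compact at $A\times B$ either.

Finally, let $\bM$ be $\bD$-steady, where $\bD=\bD_{n-1}$. In the construction for (5), adjoin to $X$ only a maximal family $B_0$ of pairwise non-meshing free nondegenerate $\bM$-filters $\cM$ with $\beta\cM\subset T$. The resulting space is Hausdorff. Let $B$ consist of $B_0$ and of the points of $X$ whose principal ultrafilter is in $T$. Then $T'=e^-S_B$ satisfies $\inte_{\bM}T'=T'\subset T$. Suppose that a $\bD$-filter $\cD$ meshes with an $\bM$-filter $\cM$ such that $\beta\cM\subset T$. The $\bM$-filter $\cD\vee\cM$ either is not free or, by maximality, meshes with a member of $B_0$. In both cases $\beta\cD$ meets $T'$. Hence $\cl_{\bD}\inte_{\bM}T\subset\cl_{\bD}\inte_{\bM}T'$, and \eqref{eq:test} follows.
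\end{proof}

Theorem \ref{th:mynard} is contained in the cases $n=3$ and $n=4$. Take first $\Phi=\cl_{\bJ}\inte_{\bD}\cl_{\bM}$ and $(\bE_1,\bE_2,\bE_3)=(\bD,\bD,\bM)$. A $\bJ$-filter is $\Phi^*$-compact exactly when it is compactly $(\bD/\bM)$-meshable. In a $(\bD/\bM)$-accessible space, and so in an $\bM$-based space, this is $\bD$-compactness. The equivalence of (a), (c), (d) and (e) follows, and (b) clearly implies (c). To get (b) from (a), take $\Phi=\inte_{\bK}\cl_{\bJ}\inte_{\bD}\cl_{\bM}$ and $(\bE_1,\dots,\bE_4)=(\bD,\bD,\bD,\bM)$. Then $\cF$ is $\Phi$-compact, the filters $\cG$ of (b) are $\Phi^*$-compact, and the right side of (2) is contained in $\cl_{\bD}\inte_{\bD\times\bM}\cl_{\bM}S_{A\times B}$.

We also see that Hausdorff spaces suffice in (e) if $\bD\subset\bM$. Some such assumption is needed. Indeed, let $\bJ=\bD=\bF_\omega$ and $\bM=\bF_1$. A Hausdorff $\bF_1$-based space is discrete, and there a countably based filter that is $\bF_\omega$-compact at $B$ contains a finite subset of $B$. So the Hausdorff version of (e) holds at $\{x\}$ for every neighborhood filter $\cN(x)$, while (a) holds only if $x$ is a strongly Fr\'echet point.

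Already for short words, the absence of composability assumptions gives new cases.

\begin{corollary}\label{cor:tube}
Let $\bJ$ and $\bD$ be any two classes. The following are equivalent for a topological space $X$:
\begin{enumerate}
\item $X$ is $(\bJ/\bD)$-accessible;
\item if $x\in X$ and a $\bJ$-filter $\cG$ is $\bD$-compact at $B$ in a topological space $Y$, then every open set containing $\{x\}\times B$ belongs to $\cN(x)\times\cG$;
\item the same holds for compact Hausdorff spaces $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} to $\cN(x)$ and $\Phi=\cl_{\bJ}\inte_{\bD}\cl_{\bF}$. In a topological space, a filter is $\bF_1$-compact at a set exactly when it contains all open supersets of that set.
\end{proof}

With $\bD=\bF_\omega$, this characterizes Fr\'echet spaces ($\bJ=\bF_1$) and weakly bisequential spaces ($\bJ$ the class of filters closed under countable intersections).

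No choice of classes allowed in Theorem \ref{th:mynard} makes (a), for neighborhood filters, describe Fr\'echet spaces. Otherwise Fr\'echetness would be $(\bJ/\bD)$-accessibility. All $\bD$-based topologies would be Fr\'echet, so each nondegenerate $\bD$-filter would have a finer sequence. Accessibility of $\omega+1$ would give a free $\bD$-filter on $\omega$, and hence, by taking a trace, the cofinite filter. Thus $\bF_\omega\subset\bD\subset\bJ$. Now let $x$ be adherent to a countably based filter $\cC$ in a Fr\'echet space. Some $\bD$-filter $\cD\#\cC$ would converge to $x$, and $\cD\vee\cC$ would have a finer sequence. Every Fr\'echet space would be strongly Fr\'echet, which the sequential fan is not.

\subsection{Infinitely many factors}

The argument below is the classical one for countable products of bisequential or of totally countably compact spaces; compare \cite{michael} and \cite{DL}. Our purpose is to isolate the hypothesis on which it rests.

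\begin{theorem}\label{th:infinite}
Let $\kappa$ be an infinite cardinal, let $\bD$ be stable under suprema of at most $\kappa$ filters, and let $\bJ$ be $\bD$-steady. For $i<\kappa$, let $\cF_i$ be a nondegenerate filter on a convergence space $X_i$, and let $A_i\subset X_i$. Put $\cF=\prod_i\cF_i$ and $A=\prod_iA_i$, and assume that
\begin{equation}\label{eq:refine}
\cJ\in\bJ,\ \cJ\#\cF\Longrightarrow\text{some nondegenerate $\bJ$-filter is finer than }\cJ\vee\cF.
\end{equation}
The following are equivalent:
\begin{enumerate}
\item each $\cF_i$ is compactly $(\bJ/\bD)$-meshable at $A_i$;
\item $\cF$ is compactly $(\bJ/\bD)$-meshable at $A$;
\item $\cF\times\cG$ is $\bD$-compact at $A\times B$ whenever $\cG\in\bJ$ is $\bD$-compact at $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1\Longrightarrow2)$. Given a $\bJ$-filter $\cJ\#\cF$, take $\cJ_0\geq\cJ\vee\cF$ as in \eqref{eq:refine}. We choose $\bD$-filters $\cD_i$, compact at $A_i$, such that the $\bJ$-filters $\cJ_i=\cJ_0\vee\bigvee_{j<i}p_j^-\cD_j$ are nondegenerate. At stage $i$, the $\bJ$-filter $p_i(\cJ_i)$ is finer than $\cF_i$, so (1) provides $\cD_i\#p_i(\cJ_i)$. Nondegeneracy persists at limit stages. The $\bD$-filter $\prod_i\cD_i$ meshes with $\cJ$ and is compact at $A$.

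$(2\Longrightarrow1)$. If a $\bJ$-filter $\cJ$ meshes with $\cF_i$, apply (2) to $p_i^-\cJ$ and project the resulting $\bD$-filter to $X_i$.

$(2\Longleftrightarrow3)$ is Theorem \ref{th:main} for $\Phi=\cl_{\bJ}\inte_{\bD}\cl_{\bF}$, with all $\bE_i$ equal to $\bD$.
\end{proof}

Hypothesis \eqref{eq:refine} holds if $\bJ=\bF$, or if all $\cF_i$ belong to $\bD$. When $\cF=\cN(x)$ and $A=\{x\}$ in a topological product, it is also necessary for (2), because a $\bD$-filter compact at $\{x\}$ is finer than $\cN(x)$. We shall see that it does not follow from (1).

\section{Countable products}

From now on all spaces are topological. We write $\omega^*=\beta\omega\setminus\omega$, and $C^*=\overline{C}\setminus\omega$ for $C\subset\omega$. The standard facts on $\beta\omega$ that we quote can be found in \cite{vanmill}. Both constructions produce disjoint closed subsets of $\omega^*$, called \emph{cells}, each with a \emph{rank} in $\omega$. They are arranged so that a set witnessing a failure of productivity, if it meets enough cells of rank $m$, must meet a cell of rank $m+1$.

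\subsection{Global properties}

A space is \emph{productively countably compact} if its product with every countably compact space is countably compact. This class was introduced by Frol\'{\i}k \cite{frolik60}, and it is stable under finite products. By Theorem \ref{th:mynard} it contains the compactly $(\bF_\omega/\bF_\omega)$-meshable spaces, which are stable under countable products by Theorem \ref{th:infinite}. Vaughan \cite{vaughan} found a member that is not totally countably compact, but its $\omega_1$-st power is still countably compact. The analogous class for pseudocompactness is stable under all products \cite{noble}. In the other direction, Frol\'{\i}k \cite{frolik67} constructed a space whose finite powers are countably compact and whose countable power is not. We strengthen this last result.

\begin{theorem}\label{th:global}
There is a separable, productively countably compact Tychonoff space $X$ such that $X^\omega$ is not countably compact.
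\end{theorem}

By a \emph{discrete set} we mean a countably infinite discrete subspace $N=\{x_k:k\in\omega\}$ of $\beta\omega$, and we put $N'=\overline N\setminus N$. Every infinite subset of $\beta\omega$ contains a discrete set. There is a partition $(C_k)$ of $\omega$ with $x_k\in\overline{C_k}$, and $k\mapsto x_k$ extends to a homeomorphism of $\beta\omega$ onto $\overline N$. We also use two facts.
\begin{enumerate}
\item[(F1)] A set of cardinality less than $\mathfrak c$ misses $N_1'$ for some infinite $N_1\subset N$, since $N$ has $\mathfrak c$ almost disjoint infinite subsets. In particular, countable subsets of $N'$ are nowhere dense in $N'$.
\item[(F2)] Countable sets $M,N\subset\beta\omega$ with $M\cap\overline N=\varnothing=\overline M\cap N$ have disjoint closures.
\end{enumerate}

The first paragraph of the next proof is Frol\'{\i}k's counting argument from \cite{frolik67}.

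\begin{lemma}\label{lem:order}
There is a well-ordering $\prec$ of $\beta\omega$ such that every infinite set contains a discrete set $N$ all of whose points precede all points of $N'$.
\end{lemma}

\begin{proof}
Let $p\in\beta\omega$. For each partition $(C_k)$ of $\omega$ choose, if possible, one sequence of points $x_k\in\overline{C_k}$ that accumulates at $p$. Let $R(p)$ be the set of all the chosen points, so that $|R(p)|\leq\mathfrak c$. If $N=\{y_k:k\in\omega\}$ is discrete and $p\in N'$, then $N\cap R(p)$ is infinite. Indeed, take a partition with $y_k\in\overline{C_k}$, and the sequence $(x_k)$ chosen for it. If $x_k\neq y_k$ for all large $k$, then tails of the two sequences have disjoint closures by (F2), although both accumulate at $p$.

Enumerate $\beta\omega$ as $(p_\alpha)$. Let $Y_\alpha$ be the smallest set that contains $p_\gamma$ for all $\gamma\leq\alpha$ and includes $R(p)$ for each of its points $p$. The blocks $B_\alpha=Y_\alpha\setminus\bigcup_{\gamma<\alpha}Y_\gamma$ have cardinality at most $\mathfrak c$. Order them by their indices, and well-order each in type at most $\mathfrak c$. By the first paragraph, if $N'$ meets $B_\gamma$, then infinitely many points of $N$ lie in blocks of index at most $\gamma$.

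An infinite set contains a discrete set $N$ whose points either lie in blocks of strictly increasing indices, or lie in a single block $B_\alpha$. In the first case $N$ is as required. In the second, $N'$ misses all earlier blocks. Since $\mathfrak c$ has uncountable cofinality, fewer than $\mathfrak c$ points of $B_\alpha$ precede or equal a point of $N$. By (F1), we can shrink $N$ so that $N'$ misses them too.
\end{proof}

\begin{lemma}\label{lem:cells}
There is a partition of $\omega^*$ into cells, each with a rank in $\omega$, with the following properties, where the rank of a point is that of its cell:
\begin{enumerate}
\item cells of rank $0$ are singletons, and each cell of rank $m+1$ is $M'$ for a discrete set $M$ of points of rank $m$;
\item every infinite set of points of rank $m$ lying in pairwise distinct cells has an infinite subset all of whose accumulation points have rank $m+1$.
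\end{enumerate}
\end{lemma}

\begin{proof}
We use recursion on $p\in\omega^*$ along $\prec$. Before stage $p$ we have disjoint cells covering the predecessors of $p$ in $\omega^*$. They are certain singletons $\{q\}$ with $q\prec p$, and the sets $M'$ for $M$ in an almost disjoint family $\mathcal A$ of discrete sets lying before $p$.

Call a discrete set $N\subset\omega^*$ \emph{eligible} if all points of $N$ precede $p$, no point of $N'$ does, and the points of $N$ lie in pairwise distinct cells of one rank $m$. Add to $\mathcal A$ a maximal collection of eligible sets that keeps it almost disjoint. For each added $N$, declare $N'$ a cell of the corresponding rank $m+1$. If $p$ is still in no cell, declare $\{p\}$ a cell of rank $0$.

The cells remain disjoint. A new cell $N'$ contains no earlier singleton. Let $M\neq N$ belong to the enlarged family. Then $M\cap N$ is finite, and $M\cap N'=\varnothing$ because $M$ lies before $p$. The set $N\cap M'$ is empty if $M$ is new, and has at most one point if $M'$ is an old cell. So (F2) applies after deleting finitely many points from $M$ and $N$, and $M'\cap N'=\varnothing$.

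Property (1) is clear. Given a set as in (2), choose a subset $N$ by Lemma \ref{lem:order}. It is eligible at the stage $p=\min N'$. By maximality, $N\cap M$ is infinite for some $M$ that is in $\mathcal A$ after this stage. The points of $M$ have rank $m$, so $N\cap M$ accumulates only in the cell $M'$ of rank $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
Let $X_n\subset\beta\omega$ consist of $\omega$ and the points of rank at least $n$. We show that $X_n$ is productively countably compact.

Suppose that $Y$ is countably compact and that a sequence $(x_k,y_k)$ has no cluster point in $X_n\times Y$. Then $(x_k)$ has no constant subsequence, so we may assume that it is a one-to-one enumeration of a discrete set $N$. The set
\[
\{(u,y)\in\omega^*\times Y:\ y\text{ is a $u$-limit of }(y_k)\}
\]
is closed in the countably compact space $\omega^*\times Y$. Its image $W\subset N'$ under the continuous map $(u,y)\mapsto u\text{-}\lim x_k$ is therefore countably compact. It is dense in $N'$, because every subsequence of $(y_k)$ has a cluster point. It misses $X_n$ by assumption. Thus $W=\bigcup_{m<n}W_m$, where $W_m$ consists of the points of $W$ of rank $m$.

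Each cell $P$ of rank less than $n$ has nowhere dense trace on $N'$. This is clear for singletons. If $P=M'$ as in Lemma \ref{lem:cells}, then $\overline M$ misses $X_n$, hence $N$. By (F2), the closure of $M\setminus\overline N$ misses $\overline N$. So $P\cap N'\subset\overline{M\cap N'}$, and (F1) applies.

Let $m$ be the largest index for which $W_m$ is somewhere dense in $N'$. Choose a nonempty clopen subset $O$ of $N'$ that is contained in $\overline{W_m}$ and misses $W_j$ for all $j>m$. By the preceding paragraph, $W_m\cap O$ meets infinitely many cells. By Lemma \ref{lem:cells}, it has an infinite subset whose accumulation points all have rank $m+1$. One of these belongs to the countably compact set $W\cap O$, a contradiction.

Let $X$ be the topological sum of the spaces $X_n$ together with a point $\infty$, whose basic neighborhoods are the complements of finite unions of summands. This is a separable zero-dimensional Hausdorff space. Each sequence in $X$ has a subsequence that lies in one summand or converges to $\infty$, so $X$ is productively countably compact. The product $\prod_nX_n$ is closed in $X^\omega$. Its diagonal is closed and is homeomorphic to the discrete space $\bigcap_nX_n=\omega$. Hence $X^\omega$ is not countably compact.
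\end{proof}

\subsection{Local properties}

Let $\bJ$ now be the class $(\bF_\omega/\bF_\omega)_{\#\geq}$ of \emph{strongly Fr\'echet filters}. A space is \emph{productively Fr\'echet} if it is $(\bJ/\bF_\omega)$-accessible. Jordan and Mynard \cite{JM} proved that this holds exactly when its product with every strongly Fr\'echet space is Fr\'echet, or equivalently strongly Fr\'echet. Hence the class is stable under finite products. For Fr\'echetness itself, Gruenhage \cite{gru} used Martin's Axiom to construct a space whose finite powers are Fr\'echet and whose countable power is not. The next theorem needs no additional axiom.

\begin{theorem}\label{th:local}
There are countable Tychonoff spaces $X$ and $Y$ such that $X$ is productively Fr\'echet, $Y$ is strongly Fr\'echet, and $X^\omega\times Y$ is not Fr\'echet.
\end{theorem}

Interiors and boundaries are now taken in $\omega^*$. A \emph{zero set} is a countable intersection of clopen subsets of $\omega^*$. The nonempty zero sets are the sets $\beta\cC$ for free countably based nondegenerate filters $\cC$ on $\omega$, and they have nonempty interior. Call a closed set $G\subset\omega^*$ \emph{strongly Fr\'echet} if $G\cap E$ has nonempty interior for every zero set $E$ that meets $G$. This property is preserved by intersection with a zero set.

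We place the cells in a tree of zero sets. The way a zero set is split by an unbounded family of functions, and the iteration of this splitting, come from the work of Balcar, Vojt\'a\v s and Simon on almost disjoint refinements \cite{BV}, \cite{BS}. The branches that receive cells are selected by a Bernstein-type diagonalization.

Fix a sequence $(f_\xi)_{\xi<\mathfrak b}$ of increasing functions in $\omega^\omega$ that is strictly increasing and unbounded for eventual domination. The cardinal $\mathfrak b$ is regular and uncountable, and the sequence remains unbounded on every infinite subset of $\omega$. Let $t$ be a zero set that is not open. We can identify $\omega$ with $\omega\times\omega$ so that $\omega^*\setminus t=\bigcup_n(\{n\}\times\omega)^*$. The sets
\[
L^t_\xi=\{(n,i):i\leq f_\xi(n)\}^*\qquad(\xi<\mathfrak b)
\]
form a strictly increasing chain of clopen subsets of $t$. Every nonempty zero set contained in $t$ meets one of them: it includes $C^*$ for an infinite set $C$ with finite vertical sections, and unboundedness applies. The \emph{children} of $t$ are the sets
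\[
t(\xi)=L^t_\xi\setminus\bigcup_{\eta<\xi}L^t_\eta\qquad(\xi<\mathfrak b,\ \operatorname{cf}\xi=\omega).
\]
They are disjoint nonempty zero sets in the interior of $t$. Since the $L^t_\xi$ are clopen, we have:
\begin{enumerate}
\item[(T1)] If $\xi_0<\xi_1<\cdots$ and $g_k\in L^t_{\xi_{k+1}}\setminus L^t_{\xi_k}$, then all cluster points of $(g_k)$ lie in the boundary of $t(\sup_k\xi_k)$.
\end{enumerate}

By recursion on $\alpha<\omega_1$ we define the \emph{nodes} and the \emph{cells} of level $\alpha$. Together they form a disjoint family of at most $\mathfrak c$ nonempty zero sets, each contained in a node of every lower level. Level $0$ consists of one node, the \emph{root}, which is any non-open zero set. The nodes of level $\alpha+1$ are the children of the non-open nodes of level $\alpha$. Cells occur only at limit levels.

Let $\delta<\omega_1$ be a limit ordinal. A \emph{branch} is a decreasing sequence of nodes, one of each level below $\delta$. Distinct branches have disjoint intersections, and these are nonempty zero sets. A \emph{scheme} of height $\delta$ is a family $(t_\sigma)_{\sigma\in2^{<\omega}}$ of nodes of levels below $\delta$ such that $t_{\sigma0}$ and $t_{\sigma1}$ are disjoint subsets of $t_\sigma$, and the levels of the $t_{x|k}$ are cofinal in $\delta$ for every $x\in2^\omega$. Each $x$ determines a branch, with intersection $\bigcap_kt_{x|k}$, so a scheme has $\mathfrak c$ branches. A \emph{task} is a scheme of height $\delta$ together with data of one of two kinds:
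\begin{enumerate}
\item[(I)] a zero set $E$ that meets every $t_\sigma$;
\item[(II)] a number $m$ and nonempty clopen sets $b_\sigma\subset t_\sigma$, each contained in a cell of rank $m$ and of level below $\delta$.
\end{enumerate}
There are at most $\mathfrak c$ tasks. So we can assign to each task a branch of its scheme, with distinct tasks receiving distinct branches.

For each branch, with intersection $Z$, we choose a clopen set $V$. If the branch is unassigned, let $V=\varnothing$. If it is assigned to a task of kind (I), let $V$ be a nonempty clopen subset of the nonempty zero set $E\cap Z$, and declare $V$ a cell of rank $0$. If it is the branch $x$ of a task of kind (II), choose $V$ with
\begin{equation}\label{eq:hull}
\bigcup_kb_{x|k}\subset V\subset Z\cup\bigcup_kb_{x|k},
\end{equation}
and declare $Z\cap V$ a cell of rank $m+1$. This cell contains all cluster points of every sequence of points $g_k\in b_{x|k}$. In all three cases, $Z\setminus V$ is declared a node if it is nonempty.

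To find $V$ as in \eqref{eq:hull}, write $Z=\bigcap_jD_j^*$ with $\omega=D_0\supset D_1\supset\cdots$. Let $j(k)$ be the largest $j\leq k$ with $b_{x|k}\subset D_j^*$. By compactness, $j(k)\to\infty$. Choose $C_k\subset D_{j(k)}$ with $C_k^*=b_{x|k}$, and put $V=(\bigcup_kC_k)^*$. A point of $V\setminus D_j^*$ lies in one of the finitely many $C_k^*$ with $j(k)<j$, as required.

This completes the recursion. Comparing levels, and using \eqref{eq:hull}, we get:
\begin{enumerate}
\item[(T2)] Distinct cells are disjoint. A cell that meets a node $t$ is contained in a node that is a child of $t$.
\item[(T3)] Each cell $P$ has a neighborhood covered by $P$ and cells of smaller rank.
\end{enumerate}
By (T3), the union $U_n$ of the cells of rank at most $n$ is open. Put
\[
F_n=\omega^*\setminus U_n,\qquad U=\bigcup_nU_n,\qquad H=\overline U.
\]

\begin{lemma}\label{lem:cluster}
Let $P_k$, $k\in\omega$, be distinct cells contained in a node $t$, and let $g_k\in P_k$. Each cluster point of $(g_k)$ outside $U$ lies in the boundary of a node contained in $t$.
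\end{lemma}

\begin{proof}
Write the cluster point as $g=u\text{-}\lim g_k$ with $u\in\omega^*$; ``almost all'' refers to $u$. Call a node \emph{large} if it includes almost all $P_k$. Large nodes contain $g$, and $t$ is large. There is at most one large node on each level, and the levels of large nodes form a countable initial segment of $\omega_1$.

Suppose that there is a large node $s$ of highest level. By (T2), almost all $P_k$ lie in children $s(\xi_k)$. Let $\xi<\mathfrak b$ be least such that $\xi_k\leq\xi$ for almost all $k$. No child of $s$ is large, so for each $\eta<\xi$ we have $\eta<\xi_k<\xi$ for almost all $k$. Hence $\operatorname{cf}\xi=\omega$ and $g\in s(\xi)$, while almost all $g_k$ lie outside $s(\xi)$. So $g$ is a boundary point of $s(\xi)\subset t$.

Otherwise the large nodes form a branch of limit length. As $g\notin U$, the point $g$ belongs to the node $Z\setminus V$ of this branch. That node is not large, so by (T2) it misses almost all $g_k$. Again $g$ is a boundary point.
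\end{proof}

\begin{lemma}\label{lem:H}
The set $H$ is strongly Fr\'echet, and $H\cap\bigcap_nF_n$ is nonempty and nowhere dense.
\end{lemma}

\begin{proof}
We first show that a zero set $E$ containing a boundary point of a node $t$ meets $U$. For each $\eta<\mathfrak b$, the zero set $(E\cap t)\setminus L^t_\eta$ is nonempty, so it meets some $L^t_{\eta'}$. Iterating and using (T1), we see that $E$ meets the boundary of $t(\xi)$ for arbitrarily large $\xi$. Choose two such children and repeat the argument in each. We obtain a scheme all of whose nodes meet $E$. This is a task of kind (I), and its cell is contained in $E$.

It follows that the boundary of the root is contained in $H$. This boundary is nonempty, and it misses $U$ by (T2). So $H\cap\bigcap_nF_n=H\setminus U$ is nonempty. It is nowhere dense because $U$ is open.

Suppose that a zero set $E$ meets $H$ but not $U$. Write $E=\bigcap_kE_k$ with $(E_k)$ decreasing and clopen. Every $E_k$ meets a cell, and every cell misses some $E_k$. So there are distinct cells $P_k$ and points $g_k\in P_k\cap E_k$. The cluster points of $(g_k)$ lie in $E$. By Lemma \ref{lem:cluster}, $E$ contains a boundary point of a node, contrary to the first paragraph. Thus a zero set $E$ that meets $H$ meets a cell $P$, and the zero set $E\cap P\subset H$ has nonempty interior.
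\end{proof}

\begin{lemma}\label{lem:Fn}
If a strongly Fr\'echet closed set $G$ meets $F_n$, then $G\cap F_n$ has nonempty interior.
\end{lemma}

\begin{proof}
Suppose that $K=G\cap F_n$ is nonempty with empty interior. Cells of rank greater than $n$ are zero sets contained in $F_n$, so $G$ misses them. Thus $K=G\setminus U$. If a zero set $E$ meets $K$, then $G\cap E$ has nonempty interior and therefore meets a cell. Let $m(E)\leq n$ be the largest rank of such a cell. Choose $E_0$ for which $m=m(E_0)$ is least, and replace $G$ and $K$ by their intersections with $E_0$. Now $G$ meets no cell of rank greater than $m$, and:
\begin{enumerate}
\item[(i)] if a zero set $E$ meets $K$, then $G\cap E$ meets infinitely many cells of rank $m$;
\item[(ii)] if points $g_k\in G$ lie in distinct cells of rank $m$, then all cluster points of $(g_k)$ lie in $K$.
\end{enumerate}
For (i), minimality of $m$ gives one such cell, and any finite number of cells can be avoided by intersecting $E$ with a clopen neighborhood of a point of $E\cap K$. For (ii), by (T3) a cell of rank at most $m$ has a neighborhood containing at most one $g_k$. By (i), $K\subset H$, so $K$ is contained in the root.

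We claim that \emph{each node $t$ meeting $K$ includes two disjoint nodes meeting $K$}. By (i), (ii), (T2) and Lemma \ref{lem:cluster}, $K$ contains a boundary point of a node $s\subset t$. For each $\eta<\mathfrak b$, the zero set $s\setminus L^s_\eta$ then meets $K$. By (i) and (T2), $G$ meets a cell of rank $m$ contained in $s(\xi)$ for some $\xi>\eta$. Iterating, we get ordinals $\xi_0<\xi_1<\cdots$ and points $g_k\in G\cap s(\xi_k)$ in distinct cells of rank $m$. By (ii) and (T1), $K$ meets $s(\sup_k\xi_k)$. Since $\xi_0$ can be arbitrarily large, the claim follows.

Moreover, a node meeting $K$ includes nodes of all higher levels that meet $K$. Indeed, we can choose a decreasing sequence of them by recursion. At successor steps the claim shows that some child meets $K$. At limit steps the intersection of the branch meets $K$ by compactness, and $K$ misses all cells.

We now build a scheme of nodes meeting $K$, starting from the root. Suppose that $t_\sigma$ is defined for all $\sigma$ of length $k$. By (i) and (T2), choose cells $P_\sigma\subset t_\sigma$ of rank $m$ that meet $G$. As $G$ is strongly Fr\'echet, there are nonempty clopen sets $b_\sigma\subset G\cap P_\sigma$. Let $\delta_k<\omega_1$ exceed the levels of all nodes and cells chosen so far. Choose disjoint nodes $t_{\sigma0},t_{\sigma1}\subset t_\sigma$ that meet $K$ and have levels above $\delta_k$.

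The result is a task of kind (II), of height $\sup_k\delta_k$. Its cell has rank $m+1$ and contains the cluster points of a sequence in the closed set $G$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
For a nonempty closed set $F\subset\omega^*$, let $X(F)=\omega\cup\{\infty\}$, where the points of $\omega$ are isolated and $C\cup\{\infty\}$ is a neighborhood of $\infty$ when $F\subset C^*$. An infinite set $C\subset\omega$ converges to $\infty$ exactly when $C^*\subset F$. Put $X_n=X(F_n)$ and $Y=X(H)$.

The space $Y$ is strongly Fr\'echet. Indeed, let $(D_k)$ be a decreasing sequence of subsets of $\omega$, each with $\infty$ in its closure. Then $\bigcap_kD_k^*$ meets $H$. By Lemma \ref{lem:H}, some infinite set converges to $\infty$ and is almost contained in every $D_k$.

Each $X_n$ is productively Fr\'echet. Let $\cG$ be a strongly Fr\'echet filter on $X_n$ with $\infty\in\adh\cG$. If $\omega\notin\cG$, then $\cG$ meshes with the principal ultrafilter of $\infty$. Otherwise we regard $\cG$ as a filter on $\omega$, and $G=\beta\cG\cap\omega^*$ meets $F_n$. If a zero set $\beta\cC$ meets $G$, there is a countably based $\cD\geq\cG$ with $\cD\#\cC$, and $\beta(\cC\vee\cD)$ is a nonempty zero set in $G\cap\beta\cC$. So $G$ is strongly Fr\'echet. Lemma \ref{lem:Fn} gives an infinite $C$ with $C^*\subset G\cap F_n$. The cofinite filter of $C$ meshes with $\cG$ and converges to $\infty$.

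In $\prod_nX_n\times Y$, consider the set $\Delta$ of points all of whose coordinates equal the same integer, and the point $z$ all of whose coordinates are $\infty$. Since $H\cap\bigcap_nF_n\neq\varnothing$, the point $z$ is in the closure of $\Delta$. A sequence in $\Delta$ converging to $z$ would give an infinite $C$ with $C^*\subset H\cap\bigcap_nF_n$, contrary to Lemma \ref{lem:H}. So this product is not Fr\'echet. It embeds in $X^\omega\times Y$, where $X$ is the topological sum of the $X_n$, and $X$ is countable and productively Fr\'echet.
\end{proof}

All finite powers of $X$ are productively Fr\'echet, so their neighborhood filters satisfy \eqref{eq:refine}. Thus \eqref{eq:refine} can neither be omitted from Theorem \ref{th:infinite} nor be required only of finite subproducts. Since bisequential spaces are productively Fr\'echet and are stable under countable products, we also obtain:

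\begin{corollary}
There is, in ZFC, a countable productively Fr\'echet Tychonoff space that is not bisequential.
\end{corollary}

Theorem \ref{th:local} is weaker than Theorem \ref{th:global} in one respect, namely the extra factor $Y$. We do not know whether there is in ZFC a productively Fr\'echet space whose countable power is not Fr\'echet.

\end{document}
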